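\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Et}{\tilde{\mathcal{E}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dk}{\,\mathrm{d}k}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the existence and stability of energy-minimising solitary waves for equations of Whitham type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrnstr\"om, Groves and Wahl\'en proved that the equation
$$u_t+(Lu+n(u))_x=0,$$
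with a smoothing Fourier multiplier $L$ and a superlinear function $n$, has small solitary waves which minimise the energy at fixed momentum in a ball of $H^1(\R)$, and that minimising sequences which keep away from the boundary of this ball are precompact in $H^s(\R)$, $s<1$, up to translations. We give an elementary proof of their theorem by maximising the ratio of the negative of a truncated energy to the momentum over a ball in $L^2(\R)$. The proof requires no periodic approximation, penalisation, subadditivity inequality or concentration-compactness lemma. It applies to all minimising sequences, and yields stability in $L^2(\R)$ conditional only upon a bound for the amplitude.
\end{abstract}

\noindent AMS classification: 35Q53, 35A15, 76B15

\section{Introduction}\label{sec:intro}

The subject of this paper is the nonlocal evolution equation
\begin{equation}\label{eq:evolution}
u_t+(Lu+n(u))_x=0,\qquad x,t\in\R,
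\end{equation}
for a real-valued function $u$, where $L$ is a Fourier multiplier whose symbol $m$ has negative order. The model case
$$m(k)=\left(\frac{\tanh k}{k}\right)^{\!\frac12},\qquad n(u)=u^2$$
is Whitham's equation for water waves~\cite{Whitham}. A solitary wave with speed $\nu$ is a solution $u(x-\nu t)$ whose profile vanishes at infinity, so that
\begin{equation}\label{eq:steady}
\nu u-Lu=n(u).
\end{equation}

Such waves were first constructed by Ehrnstr\"om, Groves \& Wahl\'en~\cite{EGW} as constrained minimisers of the energy. Hildrum~\cite{Hildrum} extended their method to rougher symbols and nonlinearities and simplified several of its estimates, while retaining its overall structure. For nonlinearities with a quadratic leading term, Stefanov \& Wright~\cite{StefanovWright} obtained small waves from the implicit-function theorem. Larger solitary waves of Whitham's equation were found by Truong, Wahl\'en \& Wheeler~\cite{TWW}, Ehrnstr\"om, Nik \& Walker~\cite{ENW} and Arnesen, Ehrnstr\"om \& Stefanov~\cite{AES}. These last four constructions do not treat the minimisation of energy at fixed momentum, upon which the stability theory in~\cite{EGW} rests. Our purpose is to solve that minimisation problem by a short argument, under the original hypotheses.

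\medskip
\noindent{\bf Assumptions}
{\it
\begin{itemize}
\item[(A1)] One has $\widehat{Lf}=m\hat f$, where $m\colon\R\to\R$ is smooth and, for some $m_0<0$,
$$|m^{(l)}(k)|\le C_l(1+|k|)^{m_0-l},\qquad l=0,1,2,\ldots.$$
\item[(A2)] The function $m$ is even, $m(0)>0$, and $m(k)<m(0)$ for $k\neq0$. There is $j_\star\in\N$ such that $m^{(2j_\star)}(0)<0$ and
$$m(k)=m(0)+\frac{m^{(2j_\star)}(0)}{(2j_\star)!}k^{2j_\star}+O(k^{2j_\star+2}),\qquad k\to0.$$
\item[(A3)] The function $n\in C^2(\R)$ can be written as $n=n_p+n_{\mathrm r}$ with $2\le p<4j_\star+1$. Here either $n_p(x)=c_p|x|^p$ with $c_p\ne0$, or $n_p(x)=c_px^p$ with $c_p>0$ and $p$ an odd integer, and for some $\delta>0$
$$n_{\mathrm r}(x)=O(|x|^{p+\delta}),\qquad n_{\mathrm r}'(x)=O(|x|^{p+\delta-1}),\qquad x\to0.$$
\end{itemize}}

Dispersion and nonlinearity are in balance for a wave with small momentum $\mu$ when its amplitude, wavenumber and excess speed $\nu-m(0)$ are of order $\mu^\alpha$, $\mu^\beta$ and $\mu^\gamma$ respectively, where
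\begin{equation}\label{eq:exponents}
\beta=\frac{p-1}{4j_\star+1-p},\qquad \alpha=\frac{1+\beta}{2},\qquad \gamma=2j_\star\beta=(p-1)\alpha.
\end{equation}
The energy and momentum associated with~\eqref{eq:evolution} are
$$\E(u)=-\frac12\int_\R uLu\dx-\int_\R N(u)\dx,\qquad \Q(u)=\frac12\int_\R u^2\dx,$$
where $N'=n$ and $N(0)=0$, and~\eqref{eq:steady} is the Euler--Lagrange equation $\E'(u)+\nu\Q'(u)=0$. Write $\|\cdot\|_s$ for the norm of $H^s(\R)$, fix any $R>0$, and set
$$U=\{u\in H^1(\R):\|u\|_1<R\},\qquad U_\mu=\{u\in U:\Q(u)=\mu\}.$$
Let $D_\mu$ denote the set of minimisers of $\E$ over $U_\mu$.

\begin{theorem}[Existence]\label{thm:main}
Assume (A1)--(A3). There is a number $\mu_\star>0$ such that, whenever $0<\mu<\mu_\star$:
\begin{itemize}
\item[(i)] $D_\mu$ is not empty. Every $u\in D_\mu$ satisfies $\|u\|_1^2\le10\mu$ and solves~\eqref{eq:steady} with a speed (its Lagrange multiplier) $\nu>m(0)$.
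\item[(ii)] For every minimising sequence $\{u_i\}$ for $\E$ over $U_\mu$ there are real numbers $x_i$ such that a subsequence of $\{u_i(\cdot+x_i)\}$ converges to an element of $D_\mu$ in $H^s(\R)$ for all $s<1$.
\end{itemize}
\end{theorem}

This is Theorem 1.2 of~\cite{EGW}, except that part (ii) is proved there under the additional hypothesis $\sup_i\|u_i\|_1<R$.

The problem has two difficulties: $\E$ does not control the norm of $H^1(\R)$, and $N$ is in general neither homogeneous nor of one sign. Following Buffoni~\cite{Buffoni} and Groves \& Wahl\'en~\cite{GrovesWahlen}, the proofs in~\cite{EGW,Hildrum} solve a penalised periodic problem and extract from it a special minimising sequence. Scaling estimates for this sequence show that the infimum is strictly subadditive, and Lions's concentration-compactness principle~\cite{Lions} completes the argument.

We proceed differently. In Section~\ref{sec:prelim} we truncate $n$ to obtain an energy $\Et$ on $L^2(\R)$, and in Section~\ref{sec:ball} we introduce the supremum $\lambda_\mu$ of $-\Et/\Q$ over the set $\{0<\Q\le\mu\}$. The proof then has two steps. In Section~\ref{sec:saturation} we show that any maximiser has momentum exactly $\mu$. Since a maximiser is an exact solution of the truncated travelling-wave equation, one difference-quotient estimate gives its regularity, wavelength and amplitude simultaneously. In Section~\ref{sec:compact} we show that a maximising sequence has, after translation, a weak limit which is a maximiser. The point here is that $\Et+\lambda_\mu\Q$ is nonnegative on the whole ball $\{\Q\le\mu\}$, so that any part of the sequence which escapes to infinity may be discarded. By the first step the limit has full momentum, and the convergence is therefore strong. Section~\ref{sec:consequences} contains estimates for the waves and the stability theorem.

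Several ingredients have appeared before. The long-wave test function, the comparison of $xn(x)$ with $(p+1)N(x)$, the separation of low and high wavenumbers and the deduction of stability are taken from~\cite{EGW}. The truncation is that used by Maehlen~\cite{Maehlen} for symbols of positive order; cut-offs also occur in~\cite{Hildrum} and, as a means of making the local part of a functional convex, in~\cite{AES}. Ratios of conserved quantities are central to the work of Benci \& Fortunato~\cite{BenciFortunato}, and Bieganowski \& Mederski~\cite{BieganowskiMederski} replace an $L^2$-sphere by a ball in their study of Schr\"odinger equations. The strategy of translating to a nonzero weak limit and then splitting off the remainder goes back to Lieb~\cite{Lieb} and Brezis \& Lieb~\cite{BrezisLieb}, and the pointwise decomposition in Lemma~\ref{lem:nonvanishing} is modelled on the proof of the Sobolev inequality by Chemin \& Xu~\cite{CheminXu}. No result from these papers is assumed below.

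\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

The Fourier transform is unitary, $\langle\cdot\,,\cdot\rangle$ is the inner product of the real space $L^2(\R)$, and $\|u\|_1^2=\|u\|_0^2+\|u'\|_0^2$. We denote the characteristic function of $[-r,r]$ by $\chi_r$ and define the projection $P_K$ by $\widehat{P_Ku}=\chi_K\hat u$. Integrating $(u^2)'$ over $(-\infty,x)$ and $(x,\infty)$ gives the inequality
\begin{equation}\label{eq:agmon}
\|u\|_\infty^2\le\|u\|_0\|u'\|_0,\qquad u\in H^1(\R).
\end{equation}
The letters $c$ and $C$ stand for positive constants which depend only upon $m$ and $n$. We always suppose that $0<\mu<\mu_\star$, and decrease $\mu_\star$ finitely many times.

\subsection*{Functional-analytic setting for the truncated problem}

By (A1) the symbol $m$ is bounded and vanishes at infinity. Together with (A2) this shows that
\begin{equation}\label{eq:symbol}
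\kappa\min(|k|,1)^{2j_\star}\le m(0)-m(k)\le Ck^{2j_\star},\qquad k\in\R,
\end{equation}
for some $\kappa\in(0,m(0)]$. By (A3) there is $b>0$ such that
\begin{equation}\label{eq:n}
|n'(x)|\le b|x|^{p-1},\qquad |xn(x)-(p+1)N(x)|\le C|x|^{p+1+\delta},\qquad |x|\le1.
\end{equation}
Put $\sigma=\sgn c_p$ and fix $\eta\in(0,1]$ so small that
\begin{equation}\label{eq:eta}
b\eta^{p-1}\le\tfrac14\kappa\qquad\text{and}\qquad N(\sigma x)\ge cx^{p+1}\quad\text{for }0\le x\le\eta.
\end{equation}

Let $\tilde n$ be the continuous function which equals $n$ on $[-\eta,\eta]$ and is constant on each of the two remaining half-lines, and let $\tilde N$ be its primitive with $\tilde N(0)=0$. For each $h\in(0,\infty]$ we have
\begin{equation}\label{eq:lip}
|\tilde n(x)-\tilde n(y)|\le b\min(h,\eta)^{p-1}|x-y|,\qquad |x|,|y|\le h.
\end{equation}
In particular $\tilde n$ is globally Lipschitz with constant $\frac14\kappa$, and
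\begin{equation}\label{eq:N}
|\tilde N(x)|\le\min\big(\tfrac12b|x|^{p+1},\tfrac18\kappa x^2\big),\qquad x\in\R.
\end{equation}
The truncated energy
$$\Et(u)=-\frac12\langle Lu,u\rangle-\int_\R\tilde N(u)\dx$$
is therefore defined on all of $L^2(\R)$. It agrees with $\E(u)$ when $\|u\|_\infty\le\eta$.

\begin{proposition}\label{prop:basic}\mbox{}
\begin{itemize}
\item[(i)] The functional $\Et$ is continuously differentiable on $L^2(\R)$, with $\Et'(u)=-Lu-\tilde n(u)$. It is Lipschitz continuous on bounded sets.
\item[(ii)] For each $r>0$ the operator $u\mapsto L(\chi_ru)$ is compact on $L^2(\R)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The operator $L$ is bounded and symmetric, $|\tilde N(x+y)-\tilde N(x)-\tilde n(x)y|\le\frac18\kappa y^2$, and $|\tilde n(x)|\le\frac14\kappa|x|$.

(ii) If $u_i\rightharpoonup0$, then the functions $f_i=\widehat{\chi_ru_i}$ are uniformly bounded and tend to zero pointwise. Hence $\int_{|k|\le K}|mf_i|^2\dk\to0$ for each $K$. The integral over $|k|>K$ is at most $\sup_{|k|>K}m(k)^2\sup_i\|u_i\|_0^2$, which tends to zero as $K\to\infty$.
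\end{proof}

\section{The maximisation problem in a ball}\label{sec:ball}

Define
$$B_\mu=\{u\in L^2(\R):\Q(u)\le\mu\},\qquad \Lambda(u)=-\frac{\Et(u)}{\Q(u)},\qquad \lambda_\mu=\sup_{u\in B_\mu\setminus\{0\}}\Lambda(u).$$
By~\eqref{eq:symbol} and~\eqref{eq:N} we have $\lambda_\mu\le m(0)+\frac14\kappa$. From now on the terms \emph{maximiser} and \emph{maximising sequence} refer to this problem. The definition of $\lambda_\mu$ means that
\begin{equation}\label{eq:G}
\G(u):=\Et(u)+\lambda_\mu\Q(u)\ge0\qquad\text{for all }u\in B_\mu.
\end{equation}
The maximisers are exactly the zeros of $\G$ in $B_\mu\setminus\{0\}$, and $\G(u_i)\to0$ along every maximising sequence.

\begin{lemma}\label{lem:test}
The supremum satisfies $\lambda_\mu\ge m(0)+c\mu^\gamma$.
\end{lemma}

\begin{proof}
Fix a nonnegative $\psi\in C_{\mathrm c}^\infty(\R)$ with $\Q(\psi)=1$ and let $u(x)=\sigma(\mu K)^{1/2}\psi(Kx)$, where $0<K\le1$. Then $\Q(u)=\mu$, and $\|u\|_\infty\le\eta$ if $\mu_\star$ is small. The upper bound in~\eqref{eq:symbol} and the lower bound for $N$ in~\eqref{eq:eta} give
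$$\Lambda(u)-m(0)\ge c(\mu K)^{(p-1)/2}-CK^{2j_\star}.$$
For $K=t\mu^\beta$ the right-hand side equals $(ct^{(p-1)/2}-Ct^{2j_\star})\mu^\gamma$ by~\eqref{eq:exponents}. The coefficient is positive for a small fixed $t>0$, because $\frac12(p-1)<2j_\star$.
\end{proof}

\section{Saturation of the constraint}\label{sec:saturation}

In this section we prove that every maximiser is a solitary wave for the original equation and lies on the sphere $\{\Q=\mu\}$.

\subsection*{Scaling}

We separate low and high wavenumbers at a threshold $K$ determined by the amplitude of the solution itself. Above this threshold dispersion dominates the nonlinearity.

\begin{lemma}[Scaling]\label{lem:scaling}
Suppose that $v\in B_\mu\setminus\{0\}$ satisfies $\nu v-Lv=\tilde n(v)$ for some $\nu\ge m(0)$. Then $v\in H^1(\R)$ and
$$\|v\|_1^2\le10\mu,\qquad \|v'\|_0\le C\mu^\beta\|v\|_0,\qquad \|v\|_\infty\le C\mu^\alpha.$$
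In particular $\|v\|_\infty\le\eta$ if $\mu_\star$ is small, so that $v$ solves~\eqref{eq:steady}.
\end{lemma}

\begin{proof}
Put $h=\min(\|v\|_\infty,\eta)$, where $\|v\|_\infty=\infty$ is allowed, and define $K>0$ by
\begin{equation}\label{eq:K}
\kappa K^{2j_\star}=2bh^{p-1}.
\end{equation}
Then $K\le1$ by~\eqref{eq:eta}, so that $\nu-m(k)\ge\kappa K^{2j_\star}$ for $|k|\ge K$ by~\eqref{eq:symbol}. Let $y\in\R$ and $w=v(\cdot+y)-v$. Plancherel's theorem, the equation for $v$ and~\eqref{eq:lip} yield
$$\kappa K^{2j_\star}\|w-P_Kw\|_0\le\|(\nu-L)w\|_0=\|\tilde n(v(\cdot+y))-\tilde n(v)\|_0\le bh^{p-1}\|w\|_0,$$
that is $\|w-P_Kw\|_0\le\frac12\|w\|_0$. Since $|\hat w(k)|=|\mathrm{e}^{\mathrm{i}ky}-1||\hat v(k)|$, it follows that
$$\|w\|_0\le2\|P_Kw\|_0\le2K|y|\,\|v\|_0.$$
Dividing by $|y|$ and applying Fatou's lemma to $\hat w$ as $y\to0$, we find that $v\in H^1(\R)$ with
\begin{equation}\label{eq:derivative}
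\|v'\|_0\le2K\|v\|_0.
\end{equation}
Thus $\|v\|_1^2\le5\|v\|_0^2\le10\mu$, and~\eqref{eq:agmon} gives
\begin{equation}\label{eq:height}
h^2\le\|v\|_\infty^2\le4K\mu.
\end{equation}
Substituting this bound into~\eqref{eq:K} shows that $K^{2j_\star}\le C(K\mu)^{(p-1)/2}$, whence $K\le C\mu^\beta$ because $p<4j_\star+1$. The last two estimates now follow from~\eqref{eq:derivative} and~\eqref{eq:height}.
\end{proof}

\subsection*{The Lagrange multiplier}

\begin{lemma}\label{lem:saturation}
Every maximiser $v$ satisfies $\Q(v)=\mu$ and the conclusions of Lemma~\ref{lem:scaling}, with a speed $\nu>\lambda_\mu$.
\end{lemma}

\begin{proof}
Since $v$ minimises $\G$ over the convex set $B_\mu$, it also minimises the linear functional $\langle\G'(v),\cdot\,\rangle$ over this ball. Hence $\G'(v)=-\rho v$ for some $\rho\ge0$, and $\Q(v)=\mu$ if $\rho>0$. In other words $\nu v-Lv=\tilde n(v)$ with $\nu=\lambda_\mu+\rho>m(0)$, so that Lemma~\ref{lem:scaling} applies. It remains to show that $\rho>0$.

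The equation $\G(v)=0$ and Lemma~\ref{lem:test} imply that
$$\int_\R N(v)\dx=\lambda_\mu\Q(v)-\tfrac12\langle Lv,v\rangle\ge(\lambda_\mu-m(0))\Q(v)\ge c\mu^\gamma\Q(v).$$
Using~\eqref{eq:n} and $\|v\|_\infty\le C\mu^\alpha$, we conclude that
\begin{align*}
2\rho\Q(v)=2\G(v)-\langle\G'(v),v\rangle
&=\int_\R\big(vn(v)-2N(v)\big)\dx\\
&\ge(p-1)\int_\R N(v)\dx-C\|v\|_\infty^{p-1+\delta}\Q(v)\\
&\ge(c-C\mu^{\alpha\delta})\mu^\gamma\Q(v),
\end{align*}
which is positive if $\mu_\star$ is small.
\end{proof}

\section{Compactness}\label{sec:compact}

\subsection*{Maximising sequences}

\begin{lemma}\label{lem:nonvanishing}
For every maximising sequence $\{u_i\}$ there are real numbers $x_i$ such that a subsequence of $\{u_i(\cdot+x_i)\}$ has a nonzero weak limit in $L^2(\R)$.
\end{lemma}

\begin{proof}
For $u\in L^2(\R)\setminus\{0\}$ the function $P_1u$ is bounded and continuous; put $h=\|P_1u\|_\infty$. At each point either $|u|\le2h$ or $|u|\le2|u-P_1u|$. Using the first bound in~\eqref{eq:N} in the former case and the second in the latter, we obtain
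$$\int_\R\tilde N(u)\dx\le b(2h)^{p-1}\Q(u)+\tfrac12\kappa\|u-P_1u\|_0^2.$$
On the other hand~\eqref{eq:symbol} gives
$$\tfrac12\langle Lu,u\rangle\le m(0)\Q(u)-\tfrac12\kappa\|u-P_1u\|_0^2,$$
and adding these inequalities shows that
$$\Lambda(u)\le m(0)+b\,(2\|P_1u\|_\infty)^{p-1}.$$
Since $\Lambda(u_i)\to\lambda_\mu>m(0)$, there are points $x_i$ with $\liminf_{i\to\infty}|(P_1u_i)(x_i)|>0$. A subsequence of the bounded sequence $\{u_i(\cdot+x_i)\}$ has a weak limit $v$. The linear functional $u\mapsto(P_1u)(0)$ is bounded on $L^2(\R)$, so that $(P_1v)(0)\ne0$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $u_i\in B_\mu$, $\G(u_i)\to0$ and $u_i\rightharpoonup v$ in $L^2(\R)$. Then $v\in B_\mu$ and $\G(v)=0$.
\end{lemma}

\begin{proof}
The ball $B_\mu$ is weakly closed, so that $v\in B_\mu$ and $\G(v)\ge0$. The function $g(x)=\frac12\lambda_\mu x^2-\tilde N(x)$ is convex, because $\lambda_\mu>m(0)\ge\kappa$ exceeds the Lipschitz constant of $\tilde n$. For $r>0$ and $u\in L^2(\R)$ the symmetry of $L$ gives the identity
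$$\G(u)-\G((1-\chi_r)u)=\int_{-r}^rg(u)\dx-\big\langle L(\chi_ru),\,u-\tfrac12\chi_ru\big\rangle.$$
Its right-hand side is sequentially weakly lower semicontinuous in $u$: the first term is convex and continuous, and the second is sequentially weakly continuous by Proposition~\ref{prop:basic}(ii). Moreover $(1-\chi_r)u_i\in B_\mu$, so that $\G((1-\chi_r)u_i)\ge0$ by~\eqref{eq:G}. Therefore
$$\G(v)-\G((1-\chi_r)v)\le\liminf_{i\to\infty}\big(\G(u_i)-\G((1-\chi_r)u_i)\big)\le0.$$
Letting $r\to\infty$ gives $\G(v)\le\G(0)=0$.
\end{proof}

\begin{corollary}\label{cor:compact}
After translation and passage to a subsequence, every maximising sequence converges in $L^2(\R)$ to a maximiser. In particular, maximisers exist.
\end{corollary}

\begin{proof}
The problem is translation invariant, so by Lemma~\ref{lem:nonvanishing} we may assume that $u_i\rightharpoonup v\neq0$. Lemma~\ref{lem:limit} shows that $v$ is a maximiser, and Lemma~\ref{lem:saturation} that $\Q(v)=\mu$. Thus $\|u_i\|_0\le\|v\|_0$ for all $i$, and the weak convergence is strong.
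\end{proof}

\subsection*{Return to the original problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decrease $\mu_\star$ so that
\begin{equation}\label{eq:mustar}
10\mu_\star\le R^2,\qquad 2R\mu_\star^{1/2}\le\eta^2.
\end{equation}
Every $u\in U_\mu$ then satisfies $\|u\|_\infty\le\eta$ by~\eqref{eq:agmon}, so that
$$\E(u)=\Et(u)=-\mu\Lambda(u)\ge-\mu\lambda_\mu,$$
with equality precisely when $u$ is a maximiser. Maximisers exist by Corollary~\ref{cor:compact}, and they all lie in $U_\mu$ by Lemma~\ref{lem:saturation} and~\eqref{eq:mustar}. Hence $\inf_{U_\mu}\E=-\mu\lambda_\mu$ and $D_\mu$ is the set of maximisers. Part (i) now follows from Lemmata~\ref{lem:test} and~\ref{lem:saturation}.

For the same reason, a minimising sequence $\{u_i\}$ for $\E$ over $U_\mu$ is a maximising sequence. By Corollary~\ref{cor:compact} there are $x_i\in\R$ and $v\in D_\mu$ such that $u_i(\cdot+x_i)\to v$ in $L^2(\R)$ along a subsequence. This proves (ii) for $s\le0$, and for $0<s<1$ one uses the interpolation inequality
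\begin{equation}\label{eq:interpolation}
\|u-v\|_s\le\|u-v\|_1^s\|u-v\|_0^{1-s}\le(2R)^s\|u-v\|_0^{1-s},
\end{equation}
which holds for all $u,v\in U$.
\end{proof}

\begin{remark}
The proof uses only that $m$ is real, even, bounded and measurable, vanishes at infinity and satisfies~\eqref{eq:symbol}. In (A3) it suffices that $n\in C^1(\R)$ and $1<p<4j_\star+1$, the range of exponents treated in~\cite{Hildrum}.
\end{remark}

\section{Consequences}\label{sec:consequences}

\subsection*{Amplitude and speed}

Lemma~\ref{lem:scaling} applies to every solution $u\in U_\mu$ of~\eqref{eq:steady} with $\nu\ge m(0)$, whether or not it is a minimiser. For minimisers its bound on the amplitude is sharp, and we recover the orders of magnitude found in~\cite{Hildrum}.

\begin{corollary}
Every $u\in D_\mu$ and its speed $\nu$ satisfy
$$c\mu^\gamma\le\nu-m(0)\le b\|u\|_\infty^{p-1}\le C\mu^\gamma.$$
\end{corollary}

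\begin{proof}
The outer inequalities are contained in Lemmata~\ref{lem:test} and~\ref{lem:saturation}. The middle one follows from
$(\nu-m(0))\|u\|_0^2\le\langle(\nu-L)u,u\rangle=\langle n(u),u\rangle\le b\|u\|_\infty^{p-1}\|u\|_0^2$.
\end{proof}

\subsection*{Stability}

We do not study the initial-value problem for~\eqref{eq:evolution}. The next result applies to any solution which conserves $\E$ and $\Q$, for as long as its amplitude does not exceed the constant $\eta$, which is independent of $\mu$ and $R$.

\begin{theorem}[Conditional energetic stability]\label{thm:stability}
For each $\mu\in(0,\mu_\star)$ and $\varepsilon>0$ there is $\varepsilon_0>0$ with the following property. Let $T>0$, and suppose that $u\colon[0,T]\to L^2(\R)$ satisfies
$$\|u(t)\|_\infty\le\eta,\qquad \E(u(t))=\E(u(0)),\qquad \Q(u(t))=\Q(u(0))$$
for all $t\in[0,T]$. If $\dist_{L^2(\R)}(u(0),D_\mu)<\varepsilon_0$, then $\dist_{L^2(\R)}(u(t),D_\mu)<\varepsilon$ for all $t\in[0,T]$.
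\end{theorem}

\begin{proof}
Otherwise there are such functions $u_i$ and times $t_i$ for which $\dist_{L^2(\R)}(u_i(0),D_\mu)\to0$, while $w_i=u_i(t_i)$ has distance at least $\varepsilon$ from $D_\mu$. The functionals $\Et$ and $\Q$ are Lipschitz continuous on bounded sets and constant on $D_\mu$, so the conservation laws give $\Et(w_i)\to-\mu\lambda_\mu$ and $\Q(w_i)\to\mu$. The functions $v_i=(\mu/\Q(w_i))^{1/2}w_i$ therefore satisfy $\|v_i-w_i\|_0\to0$ and form a maximising sequence. Since $D_\mu$ is translation invariant, Corollary~\ref{cor:compact} shows that $\dist_{L^2(\R)}(v_i,D_\mu)\to0$ along a subsequence, which is a contradiction.
\end{proof}

The stability theorem in~\cite{EGW} concerns solutions with values in $U$, and is a special case of Theorem~\ref{thm:stability}. Indeed, for small $\varepsilon_0$ such a solution has $\Q(u(t))\le2\mu$, so that $\|u(t)\|_\infty\le\eta$ by~\eqref{eq:agmon} and~\eqref{eq:mustar}. Inequality~\eqref{eq:interpolation} then converts stability in $L^2(\R)$ into stability in $H^s(\R)$ for $0<s<1$.

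\begin{thebibliography}{99}

\bibitem{AES}
Arnesen M N, Ehrnstr\"om M and Stefanov A G 2023
A maximisation technique for solitary waves: the case of the nonlocally dispersive Whitham equation
arXiv:2303.14036

\bibitem{BenciFortunato}
Benci V and Fortunato D 2011
A minimization method and applications to the study of solitons
arXiv:1111.1888

\bibitem{BieganowskiMederski}
Bieganowski B and Mederski J 2021
Normalized ground states of the nonlinear Schr\"odinger equation with at least mass critical growth
{\em J. Funct.\ Anal.} {\bf 280} 108989

\bibitem{BrezisLieb}
Brezis H and Lieb E H 1983
A relation between pointwise convergence of functions and convergence of functionals
{\em Proc.\ Amer.\ Math.\ Soc.} {\bf 88} 486--490

\bibitem{Buffoni}
Buffoni B 2004
Existence and conditional energetic stability of capillary-gravity solitary water waves by minimisation
{\em Arch.\ Rat.\ Mech.\ Anal.} {\bf 173} 25--68

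\bibitem{CheminXu}
Chemin J-Y and Xu C-J 1997
Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques
{\em Ann.\ Sci.\ \'Ecole Norm.\ Sup.} {\bf 30} 719--751

\bibitem{EGW}
Ehrnstr\"om M, Groves M D and Wahl\'en E 2012
On the existence and stability of solitary-wave solutions to a class of evolution equations of Whitham type
{\em Nonlinearity} {\bf 25} 2903--2936 (arXiv:1203.3228)

\bibitem{ENW}
Ehrnstr\"om M, Nik K and Walker C 2023
A direct construction of a full family of Whitham solitary waves
{\em Proc.\ Amer.\ Math.\ Soc.} {\bf 151} 1247--1261

\bibitem{GrovesWahlen}
Groves M D and Wahl\'en E 2011
On the existence and conditional energetic stability of solitary gravity-capillary surface waves on deep water
{\em J. Math.\ Fluid Mech.} {\bf 13} 593--627

\bibitem{Hildrum}
Hildrum F 2020
Solitary waves in dispersive evolution equations of Whitham type with nonlinearities of mild regularity
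{\em Nonlinearity} {\bf 33} 1594--1624 (arXiv:1903.03354)

\bibitem{Lieb}
Lieb E H 1983
On the lowest eigenvalue of the Laplacian for the intersection of two domains
{\em Invent.\ Math.} {\bf 74} 441--448

\bibitem{Lions}
Lions P L 1984
The concentration-compactness principle in the calculus of variations. The locally compact case, part 1
{\em Ann.\ Inst.\ Henri Poincar\'e Anal.\ Non Lin\'eaire} {\bf 1} 109--145

\bibitem{Maehlen}
Maehlen O I H 2020
Solitary waves for weakly dispersive equations with inhomogeneous nonlinearities
{\em Discrete Contin.\ Dyn.\ Syst.} {\bf 40} 4113--4130 (arXiv:1902.05372)

\bibitem{StefanovWright}
Stefanov A and Wright J D 2020
Small amplitude traveling waves in the full-dispersion Whitham equation
{\em J. Dyn.\ Diff.\ Eqns.} {\bf 32} 85--99 (arXiv:1802.10040)

\bibitem{TWW}
Truong T, Wahl\'en E and Wheeler M H 2022
Global bifurcation of solitary waves for the Whitham equation
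{\em Math.\ Ann.} {\bf 383} 1521--1565 (arXiv:2009.04713)

\bibitem{Whitham}
Whitham G B 1967
Variational methods and applications to water waves
{\em Proc.\ Roy.\ Soc.\ Lond.\ A} {\bf 299} 6--25

\end{thebibliography}

\end{document}
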